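\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,mathrsfs,amsthm}
\usepackage[margin=3cm]{geometry}

\makeatletter
\def\@seccntformat#1{\csname the#1\endcsname.\hspace{2ex}}
\renewcommand{\subsection}{\@startsection{subsection}{2}{\z@}%
 {-3ex plus -1ex minus -.2ex}{0ex}{\normalsize\bfseries}}
\makeatother
\numberwithin{equation}{subsection}
\newtheoremstyle{thm}{1em}{3pt}{\itshape}{}{\bfseries}{. ---}{0.5em}{}
\swapnumbers
\theoremstyle{thm}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem*{thmM}{Theorem \ref{main}}
\renewcommand{\qedsymbol}{$\blacksquare$}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\DQ}[1]{\widehat{\sD}^{(#1)}_{\sX,\Q}}
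\newcommand{\EQ}[1]{\widehat{\sE}^{(#1)}_{\sX,\Q}}
\newcommand{\Ed}[1]{\sE^{(#1,\dagger)}_{\sX,\Q}}
\newcommand{\Edag}{\sE^{\dagger}_{\sX,\Q}}
\newcommand{\To}{\mathring{T}^*}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\gr}{gr}

\begin{document}
\title{Stability of characteristic varieties for arithmetic
$\sD$-modules on curves.\\
{\normalsize --- A short proof by generic solutions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Abe: on a smooth formal curve, the
characteristic variety of a coherent arithmetic $\sD$-module is, at all
large levels, the support of its microlocalization with respect to
$\sE^\dagger$. The solutions at the generic point form a decreasing
sequence of vector spaces indexed by the level. Once their dimension is
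constant, a telescoping series inverts the equation microlocally outside
the characteristic variety. No flatness or noetherian property of
microdifferential operators is needed.
\end{abstract}

\tableofcontents

\section*{Introduction}
The purpose of this paper is to prove the stability theorem for
characteristic varieties on curves by elementary means. Over
$\mathbb{C}$, one recovers the characteristic variety of a coherent
$\sD$-module by extending scalars to microdifferential operators and
taking the support. In Berthelot's theory \cite{Be1}, \cite{BeI}, a
smooth formal scheme $\sX$ carries one ring $\DQ{n}$ for each level $n$.
A coherent $\DQ{m}$-module $\sM$ therefore has a whole sequence of
characteristic varieties, those of the modules
\[
 \sM_n:=\DQ{n}\otimes_{\DQ{m}}\sM\qquad(n\geq m).
\]
This sequence need not decrease \cite[4.1]{Ab}. T.~Abe constructed a
sheaf of rings $\Edag$ on the cotangent bundle, conjectured that it
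computes the eventual value of the sequence, and settled the case of
curves \cite[Theorem 7.2]{Ab}. We reprove his result in the same
generality. In particular, $\sM$ need not be holonomic or carry a
Frobenius structure, and the residue field may be imperfect.

\begin{thmM}
For every coherent $\DQ{m}$-module $\sM$ on a smooth formal curve $\sX$,
one has $\Char^{(n)}(\sM_n)=\Supp(\Edag\otimes\sM)$ for all sufficiently
large $n$.
\end{thmM}

The theorem is an input to the product formula of Abe and A.~Marmora
\cite{AM}, and R.~Hallopeau \cite{Ha} has developed a parallel theory
for coadmissible modules. The only earlier proof we know is that of
\cite{Ab}, which compares the microlocalizations of different levels
through exact sequences of $\mathrm{Tor}$. It relies on the flatness of
microlocalization (\S2 there), on a Fr\'echet--Stein structure (\S5),
and on an ascending chain condition for non-coherent subsheaves (\S6).
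It also uses the Bernstein inequality of L.~Garnier \cite{Ga} and an
argument of A.~Ogus \cite{Og}.

None of these is used here. That the characteristic variety lies in the
support comes from one division with remainder. For the converse,
suppose that $\sM_n$ is given on an open set by a connection
$\partial e=Ge$, and write $\partial^ke=G_ke$. Then, formally,
\[
 (\partial-G)^{-1}=\sum_{k\geq0}\partial^{-k-1}G_k .
\]
This series is a section of $\Edag$ provided that the $G_k$ satisfy one
growth estimate for each level $n'\geq n$. Such estimates can be read at
the generic point of the curve. They hold as soon as the dimension of
the space of generic solutions has stopped dropping, and the level at
which this happens does not depend on the open set.

Several ingredients have antecedents. Filtering generic solutions by
their growth, and viewing them as continuous linear forms, goes back to
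B.~Dwork and P.~Robba \cite{Ro}, \cite{DR}; reading estimates at the
generic point is Dwork's transfer principle. A decreasing generic rank
already occurs in the last step of Abe's proof \cite[7.10]{Ab}, and our
concluding step \ref{conclusion} is his Remark 7.3. For certain
connections of rank one, K.~Ardakov and S.~Wadsley \cite[\S6.1]{AW}
invert $\partial-G$ microlocally by an explicit series. Our division
follows the usual contraction proof of Weierstrass division; see
\cite{Ga} for division in $\DQ{0}$. The contribution of this paper is
the observation that the generic dimension and the series above suffice
for the whole theorem. From \cite{Ab} we take only the definitions. We
do not reprove its structural results, nor address the conjecture in
higher dimension.

The paper is arranged as follows. In \S1 we describe characteristic
varieties on a curve at a fixed level. In \S2 we recall the sheaves of
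microdifferential operators and invert $\partial-G$. Generic solutions
are introduced in \S3, and the theorem is proved in \S4.

\subsection*{Conventions.}\ \
We fix a complete discrete valuation ring $R$ of mixed characteristic
$(0,p)$, with uniformizer $\varpi$ and fraction field $K$. A formal
curve $\sX$ is connected, smooth, of finite type and of relative
dimension one over $R$. We write $X_i$ for its reduction modulo
$\varpi^{i+1}$, and $X:=X_0$. The complement of the zero section of
$\pi\colon T^*X\to X$ is $\To X$. A subscript $\Q$ means $\otimes\Q$,
and $\pi^{-1}$ is omitted in tensor products. The norm and the order of
a matrix are the maxima of those of its entries.

\section{Preliminaries on differential operators}
This section fixes notation and records, with proof, a standard
description of the characteristic variety on a curve.

\subsection{}\label{setup}
Until the end of \S3, $\sX$ is an affine formal curve with an \'etale
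coordinate $t$, and $\partial:=d/dt$. The letter $U$ always denotes a
non-empty affine open subset, and $A:=\Gamma(U,\mathcal{O}_{\sX})$. The
ring $A$ is regular of dimension two, and $A/\varpi A$ is a domain. Thus
$A_\Q$ is an affinoid domain of dimension one, whose $\varpi$-adic norm
$|\cdot|$ is multiplicative.

Let $n\geq0$. For $k\in\Z$, write $k=qp^n+r$ with $0\leq r<p^n$, and put
\[
 c_n(k):=r!\,(p^n!)^q,\qquad
 w_n(k):=|c_n(k)|=|p|^{\sum_{i=1}^n\lfloor k/p^i\rfloor}.
\]
Since $\lfloor k/p^i\rfloor+\lfloor(-k-1)/p^i\rfloor=-1$, we have
\begin{equation}\label{weights}
 w_{n+1}(k)\leq w_n(k),\qquad w_n(k)\,w_n(-k-1)=|p|^{-n}
 \qquad(k\geq0).
\end{equation}
Put $\theta:=\partial^{p^n}/p^n!$. Up to units of $\Z_p$, the operators
$\partial^k/c_n(k)=(\partial^r/r!)\,\theta^q$ with $k\geq0$ are
Berthelot's $A$-basis of $\Gamma(U,\sD^{(n)}_{\sX})$ \cite[2.2]{Be1}.
The graded ring for the order filtration is commutative. It is therefore
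free over the polynomial ring $A[\sigma(\theta)]$ on the symbols
$\sigma(\partial^r/r!)$, $0\leq r<p^n$, and likewise modulo
$\varpi^{i+1}$. Moreover,
\[
 D_n(U):=\Gamma(U,\DQ{n})=\Bigl\{\sum_{k\geq0}a_k\partial^k\Bigm|
 a_k\in A_\Q,\ |a_k|\,w_n(k)\to0\Bigr\}
\]
is a Banach algebra for the norm $\max_k|a_k|\,w_n(k)$.

\subsection{}\label{basic}
We use the following basic facts from \cite[3.2--3.4]{Be1}. The ring
$\Gamma(U,\widehat{\sD}^{(n)}_{\sX})$ is noetherian, and its finite
modules are $p$-adically separated and complete. The functor
$\Gamma(U,-)$ is an equivalence from coherent
$\widehat{\sD}^{(n)}_{\sX}|_U$-modules to these finite modules, and the
same holds after $\otimes\Q$. The sheaf attached to a finite module $L$
has sections $\varprojlim_i(L/p^iL)[1/f]$ on the principal open subset
$U_f$. Finally, each coherent $\DQ{n}$-module $\sN$ equals $\sL_\Q$ for
some coherent $\widehat{\sD}^{(n)}_{\sX}$-module $\sL$ without
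$p$-torsion. In particular $\sN(U)$ is a Banach space with unit ball
$\sL(U)$. Its topology is the quotient topology for any
$D_n(U)$-linear surjection $D_n(U)^g\to\sN(U)$.

By definition \cite[5.2]{BeI}, $\Char^{(n)}(\sN)$ is the support of
$\gr(\sL/\varpi\sL)$, for a good filtration, in
$\mathrm{Spec}(\gr\sD^{(n)}_X)$. This space is identified with $T^*X$ by
a canonical homeomorphism over $X$, under which $\sigma(\theta)=0$ is
the zero section. The characteristic variety is closed and conic. As $X$
is a curve, a basis of conic neighborhoods of a point $z$ is given by
the $T^*U$ if $z$ lies on the zero section, and by the $\To U$
otherwise, where $U\ni\pi(z)$.

\begin{lem}\label{char}
Let $\sN$ be a coherent $\DQ{n}$-module, $z\in T^*X$, and $x:=\pi(z)$.

(i) If $z$ lies on the zero section, then $z\notin\Char^{(n)}(\sN)$ if
and only if $\sN_x=0$.

(ii) If $z\in\To X$, the following are equivalent:
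\begin{itemize}
 \item[(a)] $z\notin\Char^{(n)}(\sN)$;
 \item[(b)] $\sN(U)$ is a finite $A_\Q$-module for some $U\ni x$;
 \item[(c)] $\sN(U)$ is a finite free $A_\Q$-module for some $U\ni x$.
\end{itemize}
\end{lem}
\begin{proof}
Put $L:=\sL(U)$. The graded module $\gr(L/\varpi L)$ is finite over
$A[\sigma(\theta)]$. Its support is empty if and only if $L/\varpi L=0$,
that is, $L=0$. This gives (i).

The support lies in the zero section if and only if a power of
$\sigma(\theta)$ kills $\gr(L/\varpi L)$, that is, $L/\varpi L$ is
finite over $A$. By completeness, this means that $L$ is finite over
$A$. This in turn is equivalent to $L_\Q$ being finite over $A_\Q$.
Indeed, a surjection $A_\Q^s\to L_\Q$ is open by Banach's theorem, so
the image of $A^s$ contains $p^cL$ for some $c$, and $A$ is noetherian.
Hence (a) and (b) are equivalent.

It remains to deduce (c) from (b). The $A_\Q$-torsion submodule
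$V\subset L_\Q$ has finite dimension over $K$. It is stable under
$\partial$, because $fv=0$ implies $f^2\partial v=0$. Taking the trace
of $[\partial,t]=1$ on $V$ shows that $V=0$. Let $\mathfrak{p}\subset A$
be the prime ideal of $x$. The regular local ring $A_\mathfrak{p}$ is
factorial, so $A_\mathfrak{p}[1/p]$ is factorial of dimension at most
one, hence principal. Thus $L_\Q\otimes_AA_\mathfrak{p}$ is free over
it, and $L_\Q[1/f]$ is free over $A_\Q[1/f]$ for some
$f\in A\setminus\mathfrak{p}$. As $L$ is finite over $A$, \ref{basic}
gives $\sL(U_f)=\Gamma(U_f,\mathcal{O}_{\sX})\otimes_AL$. So (c) holds
on $U_f$.
\end{proof}

\section{Microdifferential sheaves}
We recall the definitions of \cite[\S2, \S4]{Ab} and write them out in
the coordinate $t$, as in \cite[1.1]{AM}. We then invert $\partial-G$.

\subsection{}\label{naive}
Let $\sE^{(n)}_{X_i}$ be the microlocalization of the filtered ring
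$\sD^{(n)}_{X_i}$ in the sense of Laumon \cite[A.3]{Lau}. It is a
filtered $\pi^{-1}\sD^{(n)}_{X_i}$-algebra with the following
properties. Its sections on an open set are those on the conic hull of
that set. On $T^*U$ they are $\Gamma(U,\sD^{(n)}_{X_i})$. On $\To U$
they form a ring whose order filtration is exhaustive, separated and
complete, in which $\theta$ has an inverse of order $-p^n$, and whose
graded ring is $\gr\Gamma(U,\sD^{(n)}_{X_i})[\sigma(\theta)^{-1}]$. One
puts $\widehat{\sE}^{(n)}_{\sX}:=\varprojlim_i\sE^{(n)}_{X_i}$, and
denotes by $\sE^{(n)}_{\sX}$ its subring of sections of finite order.

By \ref{setup}, the part of degree $k=qp^n+r\in\Z$ of the above graded
ring is free over $A/\varpi^{i+1}A$ on the symbol of
$(\partial^r/r!)\,\theta^q$. By completeness, a section of
$\sE^{(n)}_{X_i}$ on $\To U$ is uniquely a series in these monomials,
with $k$ bounded above. Pass to the limit over $i$ and invert $p$. Then
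$\partial$ becomes invertible, the monomials become
$\partial^k/c_n(k)$, and $E_n(U):=\Gamma(\To U,\EQ{n})$ is the set of
series
\[
 S=\sum_{k\in\Z}a_k\partial^k\quad(a_k\in A_\Q),\qquad
 \|S\|_n:=\sup_k|a_k|\,w_n(k)<\infty,\qquad
 \lim_{k\to+\infty}|a_k|\,w_n(k)=0.
\]
The norm $\|\cdot\|_n$ is submultiplicative, since it takes values in
$|K|$ and its unit ball is the ring
$\Gamma(\To U,\widehat{\sE}^{(n)}_{\sX})$. The order of $S$ is
$\sup\{k\mid a_k\neq0\}$, and it is subadditive on products. We write
$S=S_++S_-$, where $S_+\in D_n(U)$ collects the terms with $k\geq0$.
Both parts have norm at most $\|S\|_n$.

The stalk of $\EQ{n}$ at $z$ is $\varinjlim_{U\ni\pi(z)}D_n(U)$ if $z$
lies on the zero section, and $\varinjlim_{U\ni\pi(z)}E_n(U)$ otherwise.

\subsection{}\label{intermediate}
Let $n'\geq n$. By (\ref{weights}), $w_n(k)\leq w_{n'}(k)$ for $k<0$.
At any level, each coefficient of a product of two series of finite
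order is determined by the relation $[\partial,a]=da/dt$. Hence
$\sE^{(n')}_{\sX,\Q}$ is a subring of $\sE^{(n)}_{\sX,\Q}$. The
inclusion is the unique filtered homomorphism fixing the differential
operators, called $\psi_{n,n'}$ in \cite{Ab}. One puts
\[
 \sE^{(n,n')}_{\sX}:=\sE^{(n)}_{\sX}\cap\sE^{(n')}_{\sX}.
\]
Its sections on $\To U$ are the series of finite order with
$|a_k|\,w_n(k)\leq1$ for $k\geq0$ and $|a_k|\,w_{n'}(k)\leq1$ for $k<0$;
on $T^*U$ the terms with $k<0$ are absent. So this ring contains
$\pi^{-1}\sD^{(n)}_{\sX}$, increases with $n$, decreases with $n'$, and
satisfies $\sE^{(n,n')}_{\sX,\Q}=\sE^{(n')}_{\sX,\Q}$. With
$\widehat{\sE}^{(n,n')}_{\sX}$ its $p$-adic completion, Abe's sheaves
are
\[
 \Ed{n}:=\varprojlim_{n'}\EQ{n,n'},\qquad
 \Edag:=\varinjlim_n\Ed{n}.
\]
By construction $\Ed{n}$ is a $\pi^{-1}\DQ{n}$-algebra, and there are
ring homomorphisms
\begin{equation}\label{maps}
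 \Ed{n}\to\EQ{n},\qquad \sE^{(n')}_{\sX,\Q}\to\EQ{n,n'}
\end{equation}
compatible with differential operators. The first is the projection to
$n'=n$, and the second is the completion map.

\begin{lem}\label{inverse}
Let $G$ be a square matrix over $A_\Q$, and define $G_0:=1$ and
$G_{k+1}:=dG_k/dt+G_kG$. Suppose that
\[
 \sup_{k\geq0}\,|G_k|/w_{n'}(k)<\infty\qquad
 \text{for every }n'\geq n.
\]
Then $\partial-G$ is invertible over $\Gamma(\To U,\Ed{n})$.
\end{lem}
\begin{proof}
Fix $n'\geq n$. The matrix $\partial^{-k-1}G_k$ has order at most
$-k-1$, and by (\ref{weights})
\[
 \|\partial^{-k-1}G_k\|_{n'}\leq w_{n'}(-k-1)\,|G_k|
 =|p|^{-n'}\,|G_k|/w_{n'}(k)
\]
is bounded in $k$. So $S:=\sum_{k\geq0}\partial^{-k-1}G_k$, in which
each power of $\partial$ receives finitely many contributions, is a
matrix over $\Gamma(\To U,\sE^{(n')}_{\sX,\Q})$. The recursion reads
$G_k(\partial-G)=\partial\cdot G_k-G_{k+1}$, whence
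\[
 \sum_{k=0}^{l-1}\partial^{-k-1}G_k\,(\partial-G)=1-\partial^{-l}G_l .
\]
Thus $S(\partial-G)-1$ has order at most $-l$ for every $l$, and
vanishes. It follows that $H:=(\partial-G)S-1$ satisfies
$H(\partial-G)=0$, that is, $H=HG\partial^{-1}$. As $H$ has finite
order, this forces $H=0$.

By (\ref{maps}), $\partial-G$ is invertible over
$\Gamma(\To U,\EQ{n,n'})$ for every $n'\geq n$. Inverses are unique, so
they are compatible as $n'$ varies and give an inverse in the projective
limit.
\end{proof}

\section{Generic solutions}
We attach to a module the sequence of numbers that controls its change
of level.

\subsection{}\label{presentation}
Let $\sM$ be a coherent $\DQ{m}$-module. By \ref{basic}, it is the
cokernel of right multiplication, on row vectors, by an $h\times g$
matrix $P$ over $D_m(X)$. For all $n\geq m$ and all $U$ we then have
\[
 \sM_n(U)=D_n(U)^g/D_n(U)^hP.
\]
The $\varpi$-adic completion of the stalk of $\mathcal{O}_{\sX}$ at the
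generic point is a complete discrete valuation ring. Let $F$ be its
field of fractions. For every $U$ the map $A_\Q\to F$ is an isometry,
because $A/\varpi A$ embeds in the function field of $X$. We denote by
$\Sol_n(U)$ the $F$-vector space of continuous $A_\Q$-linear maps
$\sM_n(U)\to F$, and call its elements \emph{generic solutions of level
$n$}.

\begin{lem}\label{generic}
The dimension $d_n:=\dim_F\Sol_n(U)\in\mathbb{N}\cup\{\infty\}$ does not
depend on $U$. For $n'\geq n$, composition with
$\sM_n(U)\to\sM_{n'}(U)$ is an injection $\Sol_{n'}(U)\to\Sol_n(U)$. In
particular, there is an integer $N_0\geq m$ such that $d_n=d_{N_0}$ for
all $n\geq N_0$.
\end{lem}
\begin{proof}
Let $\epsilon_1,\dots,\epsilon_g$ be the standard basis of $D_n(U)^g$.
By $u_{j,k}:=\lambda(\partial^k\epsilon_j)$, the continuous
$A_\Q$-linear maps $\lambda\colon D_n(U)^g\to F$ correspond bijectively
to the families $(u_{j,k})$ in $F$ such that
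\begin{equation}\label{growth}
 \sup_{1\leq j\leq g,\ k\geq0}|u_{j,k}|/w_n(k)<\infty .
\end{equation}
By continuity, $\lambda$ vanishes on $D_n(U)^hP$ if and only if it
vanishes on the rows of $\partial^lP$ for all $l\geq0$. These rows lie
in $D_m(X)^g$. They therefore impose linear equations on $(u_{j,k})$
whose coefficients in $F$ depend neither on $U$ nor on $n$. Condition
(\ref{growth}) does not involve $U$, and by (\ref{weights}) it becomes
stronger as $n$ grows. This proves the first two assertions. The last
follows because a non-increasing sequence in
$\mathbb{N}\cup\{\infty\}$ is eventually constant.
\end{proof}

\section{Application: the stability theorem}
We now compare the characteristic variety with the support of the
microlocalization.

\begin{thm}[Abe]\label{main}
Let $\sM$ be a coherent $\DQ{m}$-module on a formal curve $\sX$ over
$R$. There is an integer $N\geq m$ such that, for all $n\geq N$,
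\[
 \Char^{(n)}(\sM_n)=\Supp(\Ed{n}\otimes\sM)=\Supp(\Edag\otimes\sM).
\]
\end{thm}
The proof occupies the rest of the section.

\subsection{}\label{reduction}
The three sets are compatible with restriction to open subsets of $\sX$,
and $\sX$ is quasi-compact. We may thus place ourselves in the situation
of \ref{setup} and \ref{presentation}. For any
$\pi^{-1}\DQ{m}$-algebra $\sE$ and any $z\in T^*X$, we have
$(\sE\otimes\sM)_z=\sE_z^g/\sE_z^hP$, so that
\begin{equation}\label{criterion}
 z\notin\Supp(\sE\otimes\sM)\iff
 QP=1\text{ for some $g\times h$ matrix $Q$ over }\sE_z .
\end{equation}
Put $Z_n:=\Supp(\Ed{n}\otimes\sM)$. This is also the support of
$\Ed{n}\otimes_{\DQ{n}}\sM_n$.

\begin{prop}\label{division}
For every $n\geq m$, we have $\Char^{(n)}(\sM_n)\subset Z_n$.
\end{prop}
\begin{proof}
Let $z\notin Z_n$ and $x:=\pi(z)$. By (\ref{criterion}) and
(\ref{maps}), $P$ has a left inverse $Q$ over the stalk of $\EQ{n}$ at
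$z$. If $z$ lies on the zero section, this stalk is that of $\DQ{n}$ at
$x$. Then $(\sM_n)_x=0$, and Lemma \ref{char} (i) applies.

Otherwise, $QP=1$ holds over $E_n(U)$ for some $U\ni x$. Truncate the
series $P$ so as to write $P=P_0+P_1$, where $P_0$ has order at most
some integer $l$ and $\|Q\|_n\|P_1\|_n<1$. The $K$-linear endomorphism
\[
 \Phi(v):=\bigl((vQ)_-P_1\bigr)_+
\]
of the Banach space $D_n(U)^g$ has norm less than $1$, so $1-\Phi$ is
bijective. Applying $(\cdot)_+$ to the identity
$v=(vQ)_+P+(vQ)_-P_0+(vQ)_-P_1$ gives
\[
 (1-\Phi)(v)=(vQ)_+P+\bigl((vQ)_-P_0\bigr)_+ .
\]
The first term on the right lies in $D_n(U)^hP$, and the second has
order less than $l$. Hence the finitely many $\partial^k\epsilon_j$ with
$0\leq k<l$ generate $\sM_n(U)$ over $A_\Q$. By Lemma \ref{char} (ii),
$z\notin\Char^{(n)}(\sM_n)$.
\end{proof}

\begin{prop}\label{converse}
Let $N_0$ be as in Lemma \ref{generic}. For every $n\geq N_0$, we have
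$Z_n\subset\Char^{(n)}(\sM_n)$.
\end{prop}
\begin{proof}
Let $z\notin\Char^{(n)}(\sM_n)$ and $x:=\pi(z)$. If $z$ lies on the zero
section, then $(\sM_n)_x=0$ by Lemma \ref{char} (i), and so
$z\notin Z_n$.

Otherwise, Lemma \ref{char} (ii) provides $U\ni x$ and an $A_\Q$-basis
$e_1,\dots,e_s$ of $\sM_n(U)$, which we arrange in a column $e$. Define
matrices $G_k$ over $A_\Q$ by $\partial^ke=G_ke$. They satisfy the
recursion of Lemma \ref{inverse} with $G:=G_1$. The coordinate forms
$\lambda_j\colon\sM_n(U)\to A_\Q\subset F$ are continuous by Banach's
theorem. They form a basis of $\Sol_n(U)$, so $d_n=s$ is finite.

Let $n'\geq n$. Since $d_{n'}=d_n$, the injection
$\Sol_{n'}(U)\to\Sol_n(U)$ is bijective. Thus each $\lambda_j$ comes
from a continuous form on $\sM_{n'}(U)$. The operators
$\partial^k/c_{n'}(k)$ preserve the unit ball of that space, so
\[
 |(G_k)_{ij}|/w_{n'}(k)
 =\bigl|\lambda_j\bigl(\partial^ke_i/c_{n'}(k)\bigr)\bigr|
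\]
is bounded in $k$. As this holds for every $n'\geq n$, Lemma
\ref{inverse} shows that $\partial-G$ is invertible over
$\Gamma(\To U,\Ed{n})$. The relation $(\partial-G)e=0$ then forces all
the sections $1\otimes e_i$ of $\Ed{n}\otimes\sM_n$ to vanish on
$\To U$. They generate this module there, so $z\notin Z_n$.
\end{proof}

\subsection{Proof of Theorem \ref{main}:}\label{conclusion}\quad
By (\ref{criterion}), the sets $Z_n$ are closed and decrease as $n$
grows. The stalk of $\Edag$ at $z$ is the inductive limit of the stalks
of the $\Ed{n}$. So $P$ has a left inverse over the former if and only
if it has one over one of the latter, which means that
\[
 \Supp(\Edag\otimes\sM)=\bigcap_{n\geq m}Z_n .
\]
Since $T^*X$ is a noetherian space, there is an $N\geq N_0$ such that
this intersection equals $Z_n$ for all $n\geq N$. For these $n$,
Propositions \ref{division} and \ref{converse} give
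$Z_n=\Char^{(n)}(\sM_n)$.\qed

\end{document}
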